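# $L^p$ regularity of weighted Bergman projections without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čučković and Zeytuncu proved that the Bergman projection with weight $\exp(1/\rho)$ is bounded on $L^p$ only for $p=2$ when $\rho$ is a multi-radial defining function of a smooth complete Reinhardt domain. We prove this on every bounded domain in $\mathbb C^n$, for every Hölder continuous $\rho<0$ vanishing on the boundary. On domains with $C^2$ boundary we prove that boundedness for a weight $\omega(-\rho)$ and one $p\ne2$ forces a doubling condition on $\omega$. On strongly pseudoconvex domains this condition is also sufficient, which extends Li and Wang's solution of Dostanić's problem from the disc to these domains.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$, $n\ge1$, be a bounded domain, and let $\delta$ be the distance to $\partial\Omega$. For an integrable weight $\lambda\ge0$ put $d\mu=\lambda\,dV$ and $A^q=L^q(\mu)\cap\mathcal O(\Omega)$, and write $\|\cdot\|_q$ for the norm of $L^q=L^q(\mu)$. For all weights below, the inclusion $A^1\subset\mathcal O(\Omega)$ is continuous (see Lemma 4 for weights that may vanish). Let $P$ be the orthogonal projection of $L^2$ onto $A^2$. For $1<p<\infty$, we call $P$ *bounded on $L^p$* if $\|Pg\|_p\le C\|g\|_p$ for all $g\in L^2\cap L^p$.

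### Previous results

On the disc, Dostanić [Do] and Zeytuncu [Ze] showed for classes of rapidly decreasing radial weights that $P$ is bounded only for $p=2$. Čučković and Zeytuncu [CZ] proved this for $\lambda=\exp(1/\rho)$ on smooth bounded complete Reinhardt domains with multi-radial $\rho$. Chen and Zeytuncu [ChZ] treated an exponential weight on the Hartogs triangle.

The strongest result I know is due to Li and Wang [LW]. For a radial weight on the disc, they show that the following are equivalent: boundedness for one $p\ne2$, boundedness for all $p$, weak type $(1,1)$, and doubling of the tail integrals of the weight. That doubling suffices for $L^p$ boundedness is due to Peláez and Rättyä [PR], who conjectured its necessity. The slicing argument of [CZ] transfers the necessary condition to the marginals of torus-invariant weights on complete Reinhardt domains. All these irregularity proofs use rotation invariance.

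In several variables, boundedness is known for power weights on various domains [Li, CDM] and for two-sided doubling radial weights on the ball [DLLS]. The positive results for exponential weights in [CP, HWZ] concern the different spaces $L^p(\lambda^{p/2}dV)$.

### New results

The first theorem assumes no symmetry, boundary regularity or pseudoconvexity.

**Theorem 1.** *Let $\Omega\subset\mathbb C^n$ be any bounded domain. Let $\lambda\asymp e^{-\varphi}$, where $\varphi\ge0$ is measurable and locally bounded. Suppose that for every $\varepsilon>0$, all $z$ outside some compact subset of $\Omega$ satisfy*
$$B_z:=B\big(z,e^{-\varepsilon\sqrt{\varphi(z)}}\big)\subset\Omega,\qquad \sup_{B_z}\varphi\le\varphi(z)+\varepsilon\sqrt{\varphi(z)}.\tag{H}$$
*Then $P$ is bounded on $L^p$ only for $p=2$.*

**Corollary.** *Let $\Omega$ be any bounded domain. Let $\rho$ be Hölder continuous on $\overline\Omega$, negative in $\Omega$ and zero on $\partial\Omega$. Then $P$ is bounded on $L^p$ only for $p=2$ for each of the weights*
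$$\exp(1/\rho),\qquad \exp(-|\rho|^{-a})\quad(a>0),\qquad \exp\big(-\log^a(2+1/|\rho|)\big)\quad(a>2).$$

Indeed, in these cases the radius of $B_z$ is $O(|\rho(z)|^N)$ for every $N$. Hölder continuity then gives $B_z\subset\Omega$ and $\varphi\le\varphi(z)+1$ on $B_z$ for $z$ near $\partial\Omega$.

On smooth domains we find the sharp condition. Let $\omega\ge0$ be any integrable function on $(0,\infty)$ such that $W(a)=\int_0^a\omega>0$ for all $a>0$. Consider the condition
$$\limsup_{a\to0}\frac{W(2a)}{W(a)}<\infty.\tag{D}$$

**Theorem 2.** *Let $\Omega$ be a bounded domain with a $C^2$ defining function $\rho$, and let $\lambda\asymp\omega(-\rho)$ near $\partial\Omega$. If $P$ is bounded on $L^p$ for some $p\ne2$, then (D) holds.*

Condition (D) bounds $W$ below by a power. So every $\omega$ that vanishes to infinite order at $0$ gives a projection bounded only for $p=2$.

**Theorem 3.** *Let $\Omega$ be a bounded strongly pseudoconvex domain with a $C^4$ defining function $\rho$ (for $n=1$, any bounded $C^4$ domain). Let $\lambda=\omega(-\rho)$ near $\partial\Omega$. The following are equivalent:*

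1. *$P$ is bounded on $L^p$ for some $p\ne2$;*
2. *$P$ is bounded on $L^p$ for all $1<p<\infty$;*
3. *$P$ is of weak type $(1,1)$;*
4. *(D) holds.*

The $L^p$ theorem of [CZ] is a special case of both Theorem 1 and Theorem 2. The main theorem of [LW] is Theorem 3 for the disc with $\rho=|z|^2-1$. We do not characterize arbitrary weights. In particular, (H) forces $\varphi/\log^2\delta\to\infty$, and slower superpolynomial decay on rough domains is not treated.

## 2. An analytic family

In place of monomials we use the family from Thorin's proof of the interpolation theorem. Its parameter will vary together with the point of $\Omega$.

**Lemma 1.** *Suppose $P$ is bounded on $L^p$ for some $p\ne2$. Then there are $\eta\in(0,\frac12]$ and $M$ with the following property. Put $S=\{|\operatorname{Re}\zeta|\le\eta\}$. For each $f\in A^2$ with $\|f\|_2=1$ there is a bounded continuous map $\zeta\mapsto F_\zeta$ from $S$ to $\mathcal O(\Omega)$, holomorphic in the interior, such that*
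$$F_0=f,\qquad \|F_\zeta\|_{2/(1+\operatorname{Re}\zeta)}\le M.$$

*Proof.* By duality and interpolation, there are $\eta$ and $M$ such that $P$ extends consistently to maps $L^q\to A^q$ of norm at most $M$ for $|2/q-1|\le\eta$. Put $f_\zeta=f|f|^\zeta$, which has norm $1$ in $L^{2/(1+\operatorname{Re}\zeta)}$. We have $|f_\zeta|\le1+|f|^{1+\eta}$, and $\mu$ is finite. By dominated convergence and Morera's theorem, $\zeta\mapsto f_\zeta\in L^{2/(1+\eta)}$ is bounded and continuous on $S$ and holomorphic inside. Take $F_\zeta=Pf_\zeta$. ∎

## 3. Proof of Theorem 1

We use the envelope of holomorphy $\pi:X\to\mathbb C^n$ of $\Omega$; see [JP]. It is a connected Stein Riemann domain containing $\Omega$, and restriction $\mathcal O(X)\to\mathcal O(\Omega)$ is a topological isomorphism. We identify these two spaces. Extension does not enlarge the range of a function, so $\pi(X)$ is bounded. Let $\delta_X(x)$ be the radius of the largest univalent ball centred at $x$. Then $\delta_X\ge\delta$ on $\Omega$, and $-\log\delta_X$ is plurisubharmonic (psh).

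We also use the Ohsawa–Takegoshi theorem [OT] in the following form. There is a constant $C$ such that, whenever $u$ is psh on $X$ and $u(x)>-\infty$, some $f\in\mathcal O(X)$ satisfies
$$f(x)=1,\qquad \int_X|f|^2e^{-u}\,dV\le Ce^{-u(x)}.\tag{3.1}$$
This follows by extending successively from the $n$ hypersurfaces $\pi_j=\pi_j(x)$.

Define
$$v(x)=\sup\{u(x):\ u\text{ psh on }X,\ u\le\varphi\text{ on }\Omega\}\ge0.$$
The next lemma is in the spirit of Demailly's approximation theorem.

**Lemma 2.**

*(a) $v\ge(\log^+(1/\delta_X))^2-C$.*

*(b) The function $v$ is locally bounded. For each $x\in X$ there is $f\in A^2$ with $\|f\|_2=1$ and $v(x)\le2\log|f(x)|+C$, where $C$ is independent of $x$.*

*(c) For each $\varepsilon>0$ there is $C_\varepsilon$ such that, whenever $q\ge1$, $G\in A^q$ and $\|G\|_q\le1$,*
$$q\log|G|\le v+\varepsilon\sqrt v+C_\varepsilon\quad\text{on }X.$$

*Proof.* (a) By (H), $(\log^+(1/\delta))^2\le\varphi+C$. So the right side of (a) is a competitor for $v$.

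(b) Apply (3.1) to a competitor $u$. Since $\lambda\lesssim e^{-u}$ on $\Omega$, normalizing gives a unit vector $f\in A^2$ with $u(x)\le2\log|f(x)|+C$. The unit ball of $A^2$ is bounded in $\mathcal O(X)$, so $v$ is locally bounded. Now choose $u$ with $u(x)\ge v(x)-1$.

(c) Apply the sub-mean value inequality to $|G|^q$ on $B_z$, using (H) with $\varepsilon/(2n+1)$. On the exceptional compact set use a fixed radius. This gives $q\log|G|\le\gamma(\varphi)$ on $\Omega$, where $\gamma(y)=y+\varepsilon\sqrt y+C_\varepsilon$. The inverse of $\gamma$, extended by $0$ on $[-\infty,C_\varepsilon]$, is convex and nondecreasing. Hence $\gamma^{-1}(q\log|G|)$ is a competitor for $v$. ∎

**Lemma 3.** *If $P$ is bounded on $L^p$ for some $p\ne2$, then for every holomorphic map $\iota:\mathbb D\to X$,*
$$\sqrt{v(\iota(\xi))}\le C_\iota+\ell(\xi),\qquad\text{where }\ \ell(\xi)=\tfrac12\log\frac1{1-|\xi|}.$$

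*Proof.* For $0<\kappa<1$, the function $v_\kappa(\xi)=v(\iota(\kappa\xi))$ is bounded on $\mathbb D$. It suffices to bound $A=\sup_{\mathbb D}(\sqrt{v_\kappa}-\ell)$ independently of $\kappa$. We may assume $A>\sup_{|\xi|\le1/2}\sqrt{v(\iota(\xi))}$. Since $v_\kappa$ is bounded, there is then a point $\xi$ with $|\xi|>\frac12$ and
$$v_\kappa(\xi)\ge Y^2-1,\qquad Y=A+\ell(\xi).$$

Put $r=\eta/8$, $d=1-|\xi|$ and $\xi_\tau=\xi-rd\tau\,\xi/|\xi|$ for $|\tau|\le1$. For $\tau=e^{i\theta}$ we have
$$|\xi_\tau|\le|\xi|-rd\cos\theta+\frac{r^2d^2}{2|\xi|},$$
so $1-|\xi_\tau|\ge d(1+r\cos\theta-r^2/2)$. Since $-\log(1+y)\le-y+y^2$ for $|y|\le\frac12$, it follows that
$$\sqrt{v_\kappa(\xi_\tau)}\le A+\ell(\xi_\tau)\le Y+\Delta(\theta),\qquad \Delta(\theta)=-\tfrac r2\cos\theta+r^2.$$

Take $f$ from Lemma 2(b) at the point $\iota(\kappa\xi)$, and take $F_\zeta$ from Lemma 1. Apply the sub-mean value inequality to
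$$\tau\longmapsto2\log\big|F_{\eta\tau}(\iota(\kappa\xi_\tau))\big|.$$
On the unit circle use Lemma 2(c) with $2/q=1+\eta\cos\theta$ and $\varepsilon=r^2$. We obtain
$$Y^2-1\le C+\int_0^{2\pi}\big[(Y+\Delta)^2+r^2(Y+\Delta)\big](1+\eta\cos\theta)\frac{d\theta}{2\pi}.$$
The mean of $\Delta$ for the probability measure $(1+\eta\cos\theta)\,d\theta/2\pi$ is $-\eta r/4+r^2=-r^2$. So the right side is at most $C'+Y^2-r^2Y$. Therefore $A\le Y\le(C'+1)/r^2$. ∎

To finish, fix $x_0\in X$ and put $R=\delta_X(x_0)$ and $B=B(\pi(x_0),R)$. Let $\sigma:B\to X$ be the section of $\pi$ through $x_0$. We claim that for some unit vector $e$, the disc $\iota(\xi)=\sigma(\pi(x_0)+R\xi e)$ satisfies
$$\delta_X(\iota(\xi))\le R(1-\xi)\qquad(0\le\xi<1).$$
Otherwise $\partial B$ is covered by balls centred in $B$, each carrying a section that agrees with $\sigma$ on its intersection with $B$. If two of these balls meet, they meet on the segment joining their centres, which lies in $B$. So the sections glue to a section near $\overline B$, contradicting the definition of $R$.

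For this disc, Lemma 2(a) gives $\sqrt{v(\iota(\xi))}\ge2\ell(\xi)-C$ for $0\le\xi<1$. By Lemma 3, $P$ is not bounded on $L^p$ for any $p\ne2$. ∎

## 4. Estimates on level sets

In the setting of Theorem 2, put $t=-\rho$ and $\Sigma_a=\{t=a\}$. Replacing $\rho$ by $(e^{A\rho}-1)/A$, with $A\ne0$ real, changes $t$ and the corresponding $W(t)$ by bounded factors. It therefore does not affect (D).

We work in a thin collar $\{t\le t_0\}$. There, by the coarea formula, $d\mu\asymp d\sigma\,dW(a)$, where $d\sigma$ is area on $\Sigma_a$. In a ball of fixed radius about any point $z$ of the collar, the level sets lie in uniformly Lipschitz graphs over the real hyperplane $\nabla\rho(z)^\perp$.

**Lemma 4.** *If $t_0$ is small, then for $G\in\mathcal O(\Omega)$ and $q\ge1$,*
$$W(a)\int_{\Sigma_a}|G|^q\,d\sigma\lesssim\int_{\{t<a\}}|G|^q\,d\mu\qquad(0<a\le t_0).\tag{4.1}$$
*Moreover, if $a,r>0$, $a+2r\le t_0$ and $t(z)\ge a+r$, then*
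$$|G(z)|^q\lesssim r^{-n}W(a)^{-1}\|G\|_q^q.\tag{4.2}$$

*Proof.* For small $t_0$, the $C^2$ function $\tilde\rho=(\rho+2t_0)_+^3$ is subharmonic in $\Omega$. For smooth subharmonic $u\ge0$, Green's formula gives
$$\int_{\Sigma_a}u|\nabla\tilde\rho|\,d\sigma=\int_{\{t>a\}}\big[u\,\Delta\tilde\rho+((2t_0-a)^3-\tilde\rho)\,\Delta u\big]\,dV.$$
The right side is nonincreasing in $a$. Take $u=(|G|^2+\varepsilon)^{q/2}$ and let $\varepsilon\to0$. Then $I(a)=\int_{\Sigma_a}|G|^qd\sigma$ satisfies $I(a)\lesssim I(a')$ for $a'\le a\le t_0$. Integrating against $dW(a')$ gives (4.1).

For (4.2), the maximum principle lets us assume $t(z)=a+r$. Consider the polydisc at $z$ with complex normal radius $cr$ and complex tangential radii $c\sqrt r$. By Taylor's formula it lies in $\{a<t<a+2r\}$ for small $c$. Hence
$$|G(z)|^q\lesssim r^{-n-1}\int_a^{a+2r}I\lesssim r^{-n}I(a),$$
and (4.1) applies. ∎

## 5. Proof of Theorem 2

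Replace $\rho$ by $(1-e^{-A\rho})/A$ with $A$ large. Then, in the collar, the vector $\nu=(\rho_{\bar1},\dots,\rho_{\bar n})$ satisfies
$$\sum\rho_{j\bar k}\nu_j\bar\nu_k<0.\tag{5.1}$$

### 5.1. A three-lines lemma with moving level sets

**Lemma 5.** *Let $F_\zeta$ be as in Lemma 1 and let $0<a_\pm\le t_0$. Suppose $|F_\zeta|\le M_\pm$ on $\{t\ge a_\pm\}$ when $\operatorname{Re}\zeta=\pm\eta$. Then $|F_0|^2\le M_+M_-$ on $\{t\ge(a_++a_-)/2\}$.*

*Proof.* Write $a_\pm=a\pm\kappa\eta$ and put
$$Z=\{(z,\zeta)\in\Omega\times S:\ \rho(z)+a+\kappa\operatorname{Re}\zeta\le0\}.$$
Every point $(z,\zeta)\in Z$ with $|\operatorname{Re}\zeta|<\eta$ is the centre of an analytic disc in $Z$ on which $\zeta$ is nonconstant. This is clear if $\kappa=0$ or if the defining inequality is strict. Otherwise use $\xi\mapsto(z+\xi\nu,\ \zeta+c_1\xi+c_2\xi^2)$, where
$$\kappa c_1=-2\sum\rho_j\nu_j\ne0,\qquad \kappa c_2=-\sum\rho_{jk}\nu_j\nu_k.$$
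Along this disc the defining function of $Z$ equals $|\xi|^2\sum\rho_{j\bar k}\nu_j\bar\nu_k+o(|\xi|^2)$. By (5.1), this is nonpositive for small $\xi$.

Choose a real $c$ with $M_\pm e^{\pm c\eta}=\sqrt{M_+M_-}$. For $\varepsilon>0$, the maximum points of $|F_\zeta(z)e^{c\zeta+\varepsilon\zeta^2}|$ on $Z$ form a nonempty compact set. Take one with $\operatorname{Re}\zeta$ largest. If $|\operatorname{Re}\zeta|<\eta$ there, the disc just constructed consists of maximum points, contradicting this choice. So the maximum is at most $\sqrt{M_+M_-}\,e^{\varepsilon\eta^2}$. Set $\zeta=0$ and let $\varepsilon\to0$. ∎

### 5.2. Test functions

**Lemma 6.** *For each $0<\varepsilon<\frac12$ there is $t_1\in(0,t_0]$ with the following property. Put*
$$\Lambda(s)=\max_{0<b\le t_1}\big(\log W(b)-sb\big).$$
*For $s\ge1$ and $0<a\le t_1/2$, there are $z_a\in\Sigma_a$ and an entire function $f$ with $f(z_a)=1$ and*
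$$\|f\|_2^2\le C_\varepsilon s^{-n}e^m,\qquad m=\max_{s'=(1\pm\varepsilon)s}\big(\Lambda(s')+s'a\big).$$

*Proof.* Place the origin in $\{t>t_0\}$, and let $z_a$ be a point of $\{t\ge a\}$ farthest from it. Then $z_a\in\Sigma_a$ and $\nabla\rho(z_a)=\gamma z_a$ with $\gamma\asymp1$. Put $g(z)=\gamma|z|^2/2$ and $h(z)=\gamma\langle z-z_a,z_a\rangle$. Then $h$ is holomorphic and
$$\operatorname{Re}h(z)=g(z)-g(z_a)-\tfrac\gamma2|z-z_a|^2.$$

Join a point $z$ of the collar to a point $z'\in\Sigma_a$ along the flow of $N=\nabla\rho/|\nabla\rho|^2$. The path has length $O(|a-t(z)|)=O(|z-z_a|)$. The function $Ng$ is Lipschitz and equals $1$ at $z_a$, and $g(z')\le g(z_a)$. With $t=t(z)$ we get
$$\begin{aligned}\operatorname{Re}h(z)&\le a-t+C|a-t||z-z_a|-\tfrac\gamma2|z-z_a|^2\\&\le a-t+C'(a-t)^2-\tfrac\gamma4|z-z_a|^2.\end{aligned}$$

Choose $t_1$ with $C't_1\le\varepsilon/8$, and set
$$f=e^{sh/2}\,\frac{\sinh(\varepsilon sh/16)}{\varepsilon sh/16}.$$
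Then $|f|^2\le C_\varepsilon(1+s|h|)^{-2}e^{s\phi(\operatorname{Re}h)}$, where $\phi(y)=y+\varepsilon|y|/8$. The function $\phi$ has slope at least $\frac12$, and $\phi(\phi(y))\le y+\varepsilon|y|/2$. So for $t\le t_1$,
$$|f(z)|^2\le C_\varepsilon E(t)\,\frac{e^{-cs|z-z_a|^2}}{(1+s|\operatorname{Im}h(z)|)^2},\qquad E(t)=e^{s(a-t)+\varepsilon s|a-t|/2}.$$

The fraction has integral $O(s^{-n})$ over each level set. Indeed, near $z_a$ we can use $\operatorname{Im}h$ and the $n-1$ complex tangential variables as coordinates, and the remaining part is exponentially small. On $\{t\ge t_1\}$ we use the maximum principle. Thus
$$\|f\|_2^2\le C_\varepsilon\Big(s^{-n}\int_0^{t_1}E\,dW+E(t_1)\Big).$$
By the definition of $m$, we have $W(b)E(b)\le e^me^{-\varepsilon s|a-b|/2}$ for $0<b\le t_1$. Cutting the integral at the points $t_1-j/s$ and summing shows that it is at most $C_\varepsilon e^m$. Taking $b=t_1$ gives $E(t_1)\le C_\varepsilon s^{-n}e^m$. ∎

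### 5.3. The doubling condition

Take $\eta$ from Lemma 1 and put
$$\beta=\sqrt{1+\eta},\qquad c_0=\tfrac12(\beta^{-1}-\beta^{-2}),\qquad \varepsilon=\frac{c_0}{12\beta}.$$
Let $\Lambda$ be as in Lemma 6, and let $\tau(s)$ be the largest maximizer in its definition. Then $\Lambda$ is convex, $\tau$ is nonincreasing, and $\Lambda'=-\tau$ almost everywhere. Since $W>0$, we have $\tau(s)\to0$ as $s\to\infty$.

For large $s$ put
$$s_\pm=\frac s{1\pm\eta},\qquad t_\pm=\tau(s_\pm),\qquad a=\frac{t_++t_-}2+\frac1s.$$
Apply Lemma 1 to $f/\|f\|_2$, with $f$ from Lemma 6. By (4.2) with $r=1/s$, Lemma 5 applies with $a_\pm=t_\pm+1/s$ and $M_\pm=C(s^n/W(t_\pm))^{(1\pm\eta)/2}$. Evaluating at $z_a$ gives
$$s^ne^{-m}\lesssim s^n\,W(t_+)^{-(1+\eta)/2}\,W(t_-)^{-(1-\eta)/2}.$$

Now $\log W(t_\pm)=\Lambda(s_\pm)+s_\pm t_\pm$. Also $(1\pm\varepsilon)s\in[s_+,s_-]$, so
$$m\le\Lambda(s)+sa+\varepsilon s(t_+-t_-)+1.$$
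Combining these facts, we obtain
$$\tfrac{1+\eta}2\Lambda(s_+)+\tfrac{1-\eta}2\Lambda(s_-)-\Lambda(s)\le C+\varepsilon s\big(\tau(s_+)-\tau(s_-)\big).\tag{5.2}$$

We sum these second differences over scales, as Li and Wang [LW] do for radial moments. Here the summation also absorbs the last term. The left side of (5.2) equals
$$\tfrac{1+\eta}2\int_{s_+}^s\big(\tau-\tau(s)\big)+\tfrac{1-\eta}2\int_s^{s_-}\big(\tau(s)-\tau\big),$$
which is at least $c_0s(\tau(s/\beta)-\tau(s))$. Put $\tau_k=\tau(\beta^k)$. Since $s_+=\beta^{-2}s$ and $s_-\le\beta^4s$, we get for large $k$
$$c_0(\tau_{k-1}-\tau_k)\le C\beta^{-k}+\varepsilon(\tau_{k-2}-\tau_{k+4}).$$
Summing over $k>j$ gives $c_0\tau_j\le C\beta^{-j}+6\varepsilon\tau_{j-1}$, that is,
$$\beta^j\tau_j\le C+\tfrac12\beta^{j-1}\tau_{j-1}.$$
Hence $\tau(s)\le C_1/s$ for large $s$. For small $b$, take $s=C_1/b$. Then
$$e^{-2C_1}W(2b)\le e^{\Lambda(s)}\le W(\tau(s))\le W(b).$$
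This is (D). ∎

## 6. Proof of Theorem 3

Interpolation and duality give (3)⇒(2). The implication (2)⇒(1) is trivial, and (1)⇒(4) is Theorem 2. It remains to deduce (2) and (3) from (D).

We compare $P$ with an explicit operator, following the method of Kerzman–Stein and Ligocka (see [Ra, Ch. VII]). The operator comes from a weighted Cauchy–Fantappiè formula in the spirit of Berndtsson and Andersson. As in [LW], we then use non-homogeneous Calderón–Zygmund theory.

Replace $\rho$ by $(e^{A\rho}-1)/A$ with $A$ large, and modify it away from $\partial\Omega$. We may then assume that $\rho\in C^4(\mathbb C^n)$ is strictly psh near $\overline\Omega$. Fix $t_0$ as in Lemma 4, with $\lambda=\omega(t)$ for $t<t_0$. Redefine $\omega=0$ on $[t_0,\infty)$, leaving $\lambda$ unchanged. By (D), there is $\alpha>0$ with
$$W(ur)\lesssim u^\alpha W(r)\qquad(u\ge1,\ r>0).\tag{6.1}$$
Put $U(r)=r^nW(r)$.

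### 6.1. One-variable kernels

Let $L(s)=\int_0^\infty e^{-su}\,dW(u)$. For $\operatorname{Re}x>0$ define
$$k(x)=\frac1{(n-1)!}\int_0^\infty\frac{s^{n-1}e^{-sx}}{L(s)}\,ds,\qquad k_2(x)=\frac1{n!}\int_0^\infty\frac{s^ne^{-sx}}{L(s)^2}\,ds.$$
The following estimates are analogues of those for radial kernels in [PRWW, LW].

**Lemma 7.** *For $\operatorname{Re}x>0$ we have $\int k(x+u)\,dW(u)=x^{-n}$, and*
$$|k(x)|+|xk'(x)|\lesssim\frac1{U(|x|)},\qquad |k_2(x)|\lesssim\frac1{|x|^{n+1}W(|x|)^2}.$$

*Proof.* Clearly $L(s)\ge W(1/s)/e$. Dyadic decomposition and (6.1) give $|L^{(i)}(s)|\le C_is^{-i}W(1/s)$. Hence, for $l=1,2$,
$$|(L^{-l})^{(i)}(s)|\le C_is^{-i}W(1/s)^{-l}.$$
In particular the integrals converge, and the identity follows from Fubini's theorem.

For $j\ge1$, split $\int_0^\infty s^{j-1}L^{-l}e^{-sx}ds$ by a smooth cutoff at $s\asymp1/|x|$. The lower part is $O(|x|^{-j}W(|x|)^{-l})$. Integrate the upper part by parts $N>j+\alpha l$ times. By (6.1), it is at most a constant times
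$$|x|^{-N}W(|x|)^{-l}\int_{1/|x|}^\infty s^{j-1-N}(s|x|)^{\alpha l}\,ds\lesssim|x|^{-j}W(|x|)^{-l}.$$
This gives all three estimates. ∎

Consequently, for $x,y$ in the right half-plane with $|x|\asymp|y|$,
$$|k(x)-k(y)|\lesssim\frac{|x-y|}{|x|\,U(|x|)}.\tag{6.2}$$

### 6.2. Geometry

Let $0\le\chi\le1$ be a smooth function of $|z-w|$ that equals $1$ near $0$ and has small support. Define
$$Q_j=\chi\Big(\rho_j(w)-\tfrac12\sum_l\rho_{jl}(w)(w_l-z_l)\Big)+(1-\chi)(\bar w_j-\bar z_j),$$
$$\Phi(z,w)=\sum Q_j(w_j-z_j),\qquad \psi(z,w)=t(w)+\Phi(z,w),\qquad D=|\psi|.$$
Taylor's formula and strict plurisubharmonicity give, on $\overline\Omega\times\overline\Omega$,
$$\operatorname{Re}\psi\gtrsim t(z)+t(w)+|z-w|^2,\qquad |\psi(z,w)-\overline{\psi(w,z)}|\lesssim|z-w|^3.\tag{6.3}$$
(For the second estimate, note that near the diagonal the difference vanishes if $\rho$ is a real quadratic polynomial.) Likewise, $\operatorname{Re}\Phi\gtrsim|z-w|^2$ when $t(w)\le t(z)$.

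Consider the quasi-metric
$$d(z,w)=|z-w|^2+|\partial\rho(z)\cdot(z-w)|+|\partial\rho(w)\cdot(z-w)|.$$
We have $|t(z)-t(w)|\lesssim d(z,w)$. The remainder $\psi-t(w)-\partial\rho(w)\cdot(w-z)$ is $O(|z-w|^2)$, with gradient $O(|z-w|)$. Together with (6.3), this gives
$$D(z,w)\asymp t(z)+d(z,w)\asymp D(w,z).\tag{6.4}$$
It also gives, for $d(z,z')\lesssim d(z,w)$,
$$\begin{aligned}|\psi(z,w)-\psi(z',w)|+|\psi(w,z)-\psi(w,z')|&\lesssim d(z,z')+|z-z'||z-w|\\&\lesssim\sqrt{d(z,z')\,d(z,w)}.\end{aligned}\tag{6.5}$$

Introduce the finite measure
$$d\tilde\mu=d\mu+\mathbf 1_{\{t<t_0\}}\,t^{-1/2}W(t)\,dV.$$
By (4.1), $\|f\|_{L^q(\tilde\mu)}\lesssim\|f\|_q$ for holomorphic $f$. Moreover,
$$\tilde\mu\{w:d(z,w)<r\}\lesssim U(t(z)+r).\tag{6.6}$$
Indeed, if $t(z)+r$ is small, this set lies in $\{t\le C(t(z)+r)\}$ and meets each level set in area $O(r^n)$. Otherwise (6.6) holds because $\tilde\mu$ is finite. It follows that $\tilde\mu\{w:D(z,w)<r\}\lesssim U(r)$.

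Define
$$Rg(z)=\int_\Omega\frac{D(z,w)^{1/2}}{U(D(z,w))}\,g(w)\,d\tilde\mu(w).$$
Let $\theta=1+\frac1{4(n+\alpha)}$. For bounded $r$ we have $U(r)\gtrsim r^{n+\alpha}$. So the integral of the $\theta$-th power of the kernel, in either variable, is at most
$$C+C\sum_{j\ge0}2^{-j\theta/2}U(2^{-j})^{1-\theta}\lesssim\sum_{j\ge0}2^{-j/4}<\infty.$$
Put $\gamma=1-1/\theta>0$. Young's inequality for integral operators gives
$$\big\|R|f|\big\|_r\lesssim\|f\|_q\qquad\big(f\in A^q,\ \ 1\le q\le r\le\infty,\ \ 1/r\ge1/q-\gamma\big).\tag{6.7}$$

### 6.3. An approximation to $P$

Let $Q=\sum Q_j\,dw_j$ and $\Theta=(2\pi i)^{-n}Q\wedge(\bar\partial_wQ)^{n-1}$. Write $d\rho\wedge\Theta=b(z,w)\,dV(w)$; the function $b$ is Lipschitz. We use two standard facts [Ra, Ch. IV]. The first is the identity $n\,d\Phi\wedge\Theta=\Phi\,d\Theta$, which expresses that $\Phi^{-n}\Theta$ is closed in $w$. The second is the Cauchy–Fantappiè formula
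$$f(z)=\int_{\Sigma_a}f\,\Phi^{-n}\Theta\qquad\big(f\in\mathcal O(\Omega),\ 0<a<\min(t(z),t_0)\big).$$

Define
$$Tg(z)=b(z,z)\int_\Omega\overline{k(\psi(w,z))}\,g(w)\,d\mu(w).$$
The kernel is bounded when either variable stays in a compact subset of $\Omega$.

**Lemma 8.** *For $g\in L^2$ we have, pointwise, $|Pg-Tg|\lesssim\|g\|_2+R|Pg|$.*

*Proof.* Put $f=Pg$ and fix $z\in\Omega$.

*Step 1: $|T(g-f)(z)|\lesssim\|g\|_2$.* The function $\kappa_z=k(\psi(\cdot,z))$ is smooth on $\overline\Omega$ and holomorphic within a fixed distance of $z$. By (6.3) and Lemma 7, $|\bar\partial\kappa_z|\le C$ uniformly in $z$. On a strongly pseudoconvex domain, the equation $\bar\partial u=v$, for a closed $(0,1)$-form $v$ continuous on $\overline\Omega$, has a solution with $\sup|u|\le C\sup|v|$; see [HL]. So there is $u_z$ with $|u_z|\le C$ and $\kappa_z-u_z\in A^2$. Since $g-f\perp A^2$,
$$|T(g-f)(z)|=|b(z,z)\langle g-f,u_z\rangle|\lesssim\|g\|_2.$$

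*Step 2: a reproducing formula.* For $a>0$ and $\operatorname{Re}x>-a$ put
$$H(x,a)=\int_a^\infty k(x+u)\,dW(u),\qquad e(x,a)=H+\frac xn\,\partial_xH.$$
Apply Stokes' theorem to $fH(\Phi,t)\Theta$ on $\{t>a\}$. (If $\omega$ is not continuous, approximate it in $L^1$, keeping $k$ fixed.) This gives
$$\int_{\Sigma_a}fH(\Phi,a)\,\Theta=\int_{\{t>a\}}f\,\big[k(\psi)\,\omega(t)\,d\rho\wedge\Theta+e(\Phi,t)\,d\Theta\big].\tag{6.8}$$
For small $a$, Lemma 7 gives $H(\Phi,a)=\Phi^{-n}+O_z(W(a))$ on $\Sigma_a$. By (4.1), $W(a)\int_{\Sigma_a}|f|\,d\sigma\to0$ as $a\to0$. So the left side of (6.8) tends to $f(z)$.

*Step 3: the error term.* Put $G(s)=L(s)^{-1}\int_a^\infty e^{-su}dW(u)$. The quotient rule gives
$$-G'(s)=L(s)^{-2}\iint_{u'<a<u}(u-u')\,e^{-s(u+u')}\,dW(u)\,dW(u').$$
Integrating by parts,
$$e(x,a)=\frac1{n!}\int_0^\infty\partial_s(s^ne^{-sx})\,G(s)\,ds=\iint_{u'<a<u}(u-u')\,k_2(x+u+u')\,dW(u)\,dW(u').$$
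Take $x=\Phi(z,w)$ and $a=t(w)$. Then $x+u+u'=\psi+(u-a)+u'$, which has modulus $\gtrsim D+u$ by (6.3). Lemma 7 yields
$$|e(\Phi,t)|\lesssim\frac{W(t)}{D^n}\int_0^\infty\frac{dW(u)}{\max(W(D),W(u))^2}\le\frac{2W(t)}{U(D)}\lesssim\frac{D^{1/2}}{U(D)}\,t^{-1/2}W(t).$$
Also $e(\Phi,t)=0$ for $t\ge t_0$. Letting $a\to0$ in (6.8), we obtain
$$f(z)=\int_{\{t<t_0\}}b(z,w)\,k(\psi(z,w))\,f(w)\,d\mu(w)+O\big(R|f|(z)\big).$$

By (6.2) and (6.3), and since $|z-w|\lesssim D^{1/2}$, this kernel differs from that of $T$ by $O(D^{1/2}/U(D))$. Where $t(w)\ge t_0$ we have $D\asymp1$, so the kernel of $T$ itself satisfies that bound. Thus $|f-Tf|\lesssim R|f|$, which together with Step 1 proves the lemma. ∎

### 6.4. Conclusion

By Lemma 8 and (6.7), $T$ is bounded on $L^2$. We use the following result of Hytönen, Liu, Yang and Yang [HLYY, Theorem 1.1].

> Let $(\mathcal X,\mathsf d)$ be a separable metric space in which each ball is covered by boundedly many balls of half the radius. Let $\mu$ be a Borel measure without point masses. Suppose $\mu(B(z,r))\le\Gamma(z,r)$, where $\Gamma$ is nondecreasing and uniformly doubling in $r$, and $\Gamma(z,r)\lesssim\Gamma(w,r)$ for $\mathsf d(z,w)\le r$. Suppose an $L^2$-bounded operator has a kernel with $|K(z,w)|\lesssim1/\Gamma(z,\mathsf d(z,w))$ and, for some $c>0$,
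> $$|K(z,w)-K(z',w)|+|K(w,z)-K(w,z')|\lesssim\frac{(\mathsf d(z,z')/\mathsf d(z,w))^c}{\Gamma(z,\mathsf d(z,w))}$$
> whenever $\mathsf d(z,w)\ge2\,\mathsf d(z,z')$. Then the operator is of weak type $(1,1)$.

Every quasi-metric has a power comparable to a metric [MS]. Choose a metric $\mathsf d\asymp d^{\,\varepsilon}$ on $\Omega$, and put $\Gamma(z,r)=C\,U(t(z)+r^{1/\varepsilon})$. The conditions on $\Gamma$ follow from (6.1), (6.6) and $|t(z)-t(w)|\lesssim d(z,w)$.

For the covering property, consider the map
$$J(u)=\big((u-z)/\sqrt r,\ \partial\rho(z)\cdot(u-z)/r\big).$$
It sends $\{u:d(z,u)<r\}$ into a fixed bounded subset of $\mathbb C^{n+1}$, and $d(u,u')\lesssim r|J(u)-J(u')|$ there. Covering that subset by small Euclidean balls gives the property.

The kernel estimates for $T$ and $T^*$ follow from Lemma 7, (6.2), (6.4), (6.5) and the Lipschitz continuity of $b$. So $T$ and $T^*$ are of weak type $(1,1)$. By interpolation and duality they are bounded on $L^p$ for $1<p<\infty$.

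Let $2<p<\infty$ and $g\in L^p$. For $2\le q\le r\le p$ with $1/r\ge1/q-\gamma$, Lemma 8 and (6.7) give
$$\|Pg\|_r\lesssim\|g\|_p+\|Pg\|_q.$$
Starting from $q=2$, finitely many steps give $\|Pg\|_p\lesssim\|g\|_p$. By duality, (2) holds.

Finally, take a finite $q\ge\max(2,1/\gamma)$. For $g\in L^\infty$, Lemma 8 and (6.7) give
$$\|(P-T)g\|_\infty\lesssim\|g\|_2+\|Pg\|_q\lesssim\|g\|_\infty.$$
By duality, $P-T^*$ is bounded on $L^1$. Since $T^*$ is of weak type $(1,1)$, so is $P$. This proves (3). ∎
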